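\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\clip}{clip}

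\title{Oracle regret bounds for linear bandits of unknown dimension or sparsity, with arbitrary action sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a stochastic linear bandit can be played at the minimax rate of the correct model without knowing this model. The action sets are fixed in advance and revealed one at a time. They may have any size and any shape, and need not be stationary. Up to logarithmic factors, the regret after $T$ rounds is $d\sqrt T$ for a parameter of unknown dimension $d$, and $\sqrt{spT}$ for a parameter of $\Rbb^p$ of unknown sparsity $s$. The best previous bounds were $d^2\sqrt T$ and $s\sqrt{pT}$. The proof combines a martingale bound on a stochastic loss with a randomized estimator of that loss. We also show that the previous bounds are optimal when the action sets may react to past rewards.
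\end{abstract}

\section{Introduction}

In a stochastic linear bandit, a learner picks at each of $T$ rounds a vector from a set of available actions and receives a noisy linear function of it. When the model is known, the minimax regret over arbitrary action sets is well understood. Up to logarithmic factors, it is $d\sqrt T$ for a parameter of dimension $d$ \cite{dani,aps11}, and $\sqrt{spT}$ for a parameter of $\Rbb^p$ with $s$ nonzero coordinates \cite{aps12,ls}. The algorithms take $d$ or $s$ as an input, because it sets the width of their confidence regions.

Whether this input can be dispensed with is the model selection problem for bandits \cite{fkl19,fkl20}. The general-purpose method is to run one algorithm per model under the supervision of a master \cite{corral}, and it squares the complexity of the model. For an unknown dimension, it gives $d^2\sqrt T$ \cite{pacchiano-a,pacchiano-b,cutkosky,mz}. For an unknown sparsity, the best bound we know of is $s\sqrt{pT}$ \cite{jin}. Better rates have required more structure, such as nonzero coefficients bounded away from zero \cite{ghosh} or well-conditioned random features \cite{oh}. Another line of work treats a small number of actions, with bounds that grow with this number \cite{fkl19,mk}.

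The known lower bounds do not say whether the square is necessary. For fixed action sets in dimension $d$, they force the product of the regrets in a small and in a large model to be at least of order $dT$ \cite{lattimore,zn}. This excludes the rate $\sqrt{dT}$, which is attainable with a known model and finitely many actions, but it allows $d\sqrt T$. The lower bounds of \cite{mz} concern general policy classes. To our knowledge, the gaps between $d$ and $d^2$, and between $\sqrt s$ and $s$, have remained open even for one action set used in every round.

This paper closes both gaps, up to logarithmic factors. If the action sets are fixed in advance, the square can be removed: one procedure attains $d\sqrt T$ for all $d$, and one attains $\sqrt{spT}$ for all $s$. If the action sets may depend on past rewards, the square cannot be removed.

Our starting point is the approach of Aubert, Leh\'ericy and Reynaud-Bouret \cite{alr} to model selection with non-stationary data. They measure the error by a stochastic loss, the sum of the conditional divergences along the observed trajectory. A martingale argument bounds this loss by the complexity of the correct model, however the data were collected. The stochastic loss is therefore a natural substitute for the unknown complexity when deciding how much to explore. The difficulty is that it is not observed. We build an exploration scheme in which the relevant part of it can be estimated within a constant factor, with an additive error that does not depend on the complexity of any model.

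Section~\ref{sec:frame} sets the framework. Section~\ref{sec:main} describes the procedure, states the upper and lower bounds, and explains the mechanism. Section~\ref{sec:appli} specializes the results and compares them with earlier ones. The proofs are in the appendices.

\section{Framework and notation}\label{sec:frame}

We write $[k]=\{1,\dots,k\}$, $\|\cdot\|$ for the Euclidean norm, and $\clip(x)$ for the point of $[-1,1]$ closest to $x$. The letter $C$ denotes numerical constants, which may change from line to line.

Fix $T\geq2$ and $B\geq1$. At round $t\in[T]$, the learner is shown a finite nonempty subset $\Acal_t$ of the unit ball of $\Rbb^p$. It chooses $a_t\in\Acal_t$ and observes a reward $Y_t(a_t)$ with mean $f(a_t)$, where $f(a)=\ip{\theta^\star}{a}$ and $\theta^\star$ is unknown. Its regret is
\[
R_T=\sum_{t=1}^T\Big(\max_{a\in\Acal_t}f(a)-f(a_t)\Big).
\]
For a confidence level $\delta\in(0,1)$, we set
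\[
u=\log(8B^2T^3/\delta).
\]
In particular $u\geq4$ and $u\geq1+\log_2T$.

\subsection{Some examples}

The simplest case is that of a single action set. In a contextual bandit, $\Acal_t$ is the set of feature vectors of the actions in a context $x_t$. The contexts may be i.i.d., or form any other sequence that the learner does not influence.

None of our bounds depends on the cardinality of $\Acal_t$. Compact action sets are therefore covered as well. When $\|\theta^\star\|\leq B$, replacing each of them by a finite $1/(BT)$-dense subset changes the regret by at most $1$.

\subsection{Models and complexities}

We are given subspaces $E_1\subseteq\dots\subseteq E_M$ of $\Rbb^p$, of dimensions $d_m\geq1$. Model $m$ is a subset $\Theta_m$ of the ball of radius $B$ of $E_m$. Let $\Ncal_m\subseteq\Theta_m$ be a finite set such that every point of $\Theta_m$ is within $1/T$ of $\Ncal_m$. The complexities of the models are numbers $h_m\geq1$ such that
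\begin{equation}\label{eq:kraft}
\sum_{m=1}^M|\Ncal_m|\,e^{-h_m}\leq1.
\end{equation}
The dimension $d_m$ counts the directions that have to be explored, and $h_m$ is the cost of estimating the parameter. The benchmark for model $m$ is $\sqrt{d_mh_mT}$.

\subsection{Stochastic loss function}

Suppose that before each round a procedure computes a forecast $\hat f_t$ of $f$, together with a list of actions $a_t^b$ carrying weights $r_b\geq0$. The list may depend on the past in any way. We call
\begin{equation}\label{eq:loss}
\Ecal=\sum_t\ \sum_{b\text{ listed at }t}r_b\,\big(f(a_t^b)-\hat f_t(a_t^b)\big)^2
\end{equation}
its stochastic loss. When the actions are drawn with probabilities proportional to the weights, $\Ecal$ is proportional to the compensator of the cumulative squared error. It is the quadratic counterpart of the conditional Kullback--Leibler loss of \cite{alr}.

\section{Main results}\label{sec:main}

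\subsection{Assumptions}

The first assumption concerns the noise.

\begin{assumption}\label{hyp:noise}
The rewards $Y_t(a)$ lie in $[-1,1]$ and have mean $f(a)$. The families $(Y_t(a))_{a\in\Acal_t}$, $t\in[T]$, are independent of each other and of the randomization of the learner.
\end{assumption}

The second says that the environment does not react to the learner.

\begin{assumption}\label{hyp:oblivious}
The sequence $\Acal_1,\dots,\Acal_T$ is deterministic. The learner sees $\Acal_t$ only at round $t$.
\end{assumption}

Random action sets are covered by conditioning, provided Assumption~\ref{hyp:noise} holds given the whole sequence. No stationarity, eigenvalue or gap condition is imposed.

\subsection{The procedure}\label{sec:procedure}

The learner is a cascade of samplers, one for each accuracy $\eps$. When a sampler is shown a set of actions $\Scal_t$, it outputs a forecast $\hat f_t$, and then either plays an action of $\Scal_t$ or passes. We say that it \emph{errs} at round $t$ if $\max_{a\in\Scal_t}|f(a)-\hat f_t(a)|>2\eps$. It should seldom play and seldom err.

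A sampler is specified by $\eps\in[1/T,1]$, a subspace $E$ of dimension $D\geq1$, and a finite family $\Xi$ of \emph{candidates} in the ball of radius $B$ of $E$. The candidates have prior weights $\pi(\xi)>0$ of sum at most $1$. We put
\[
n=\lceil10^5Du^3/\eps^2\rceil,\qquad H=5u,\qquad\kappa=uH,\qquad L_0=10^5u^3.
\]

\paragraph{Forecast}
Some plays will be called learning plays. The forecast $\hat f_t(a)$ is the average of $\clip(\ip\xi a)$ over $\xi\in\Xi$, with weights proportional to
\[
\pi(\xi)\exp\Big(-\frac18\sum_{\text{learning plays }t'<t}\big(Y_{t'}(a_{t'})-\clip(\ip\xi{a_{t'}})\big)^2\Big).
\]

\paragraph{Stages and blocks}
The sampler works in stages, each with a budget $L$. The first budget is $L_0$. Let $r_{\max}=\min\{1,L/(n\eps^2)\}$. When a stage starts, all earlier blocks are discarded, every candidate $\xi$ is declared alive, and $\xi$ opens an empty \emph{block} of weight $\min\{\pi(\xi),r_{\max}\}$. The forecast is not reset.

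A block $b$ is a set of at most $n$ rounds, with an owner and a weight $r_b$. On being opened, it draws an independent uniform variable $U_b$ on $(0,1)$ and receives the \emph{intensity}
\[
w_b=\min\{1,r_b/U_b\}\,\one_{\{r_b/U_b\geq1/n\}}.
\]

\paragraph{One round}
Ties are broken by a fixed rule, and candidates are examined in a fixed order.
\begin{enumerate}
\item An alive candidate $\xi$ is \emph{active} if $\max_{a\in\Scal_t}|\ip\xi a-\hat f_t(a)|>\eps$. If $b$ is its open block, let $a_t^b$ attain this maximum and let $\sigma_t^b$ be the sign of $\ip\xi{a_t^b}-\hat f_t(a_t^b)$.

\item \emph{Serve} the open blocks of the active candidates one by one, until their total weight is at least $1$ or none is left. Let $\rho_t\leq2$ be the total weight served.

\item Toss a fair coin to decide whether this is a learning round or a testing round.

In a \emph{learning round}, choose each served block $b$ with probability $r_b/2$ and play $a_t^b$. With the remaining probability, pass. The blocks are left unchanged.

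In a \emph{testing round}, add $t$ to every served block. If the served intensities sum to at most $H$, choose each served block $b$ with probability $w_b/H$ and play $a_t^b$. In all other cases, pass.

\item Examine one by one the blocks that have just reached $n$ rounds. If the owner of such a block $b$ is still alive, do the following. \emph{Close} $b$, and let its owner open a new block of weight $\min\{2r_b,r_{\max}\}$. For every $\xi\in\Xi$, put
\[
z_b(\xi)=\frac1n\sum_{t'\in b}\sigma_{t'}^b\big(\ip\xi{a_{t'}^b}-\hat f_{t'}(a_{t'}^b)\big).
\]
Then declare dead every candidate $\xi$ such that $n\sum_{b'\text{ closed}}r_{b'}z_{b'}(\xi)^2>L$.

\item For a closed block $b$, let $N_b=nw_b/H$. If $N_b\geq u$, let
\[
\hat z_b=\frac1{N_b}\sum_{t'\in b}\one_{\{b\text{ chosen at }t'\}}\,\sigma_{t'}^b\big(Y_{t'}(a_{t'}^b)-\hat f_{t'}(a_{t'}^b)\big),
\]
and \emph{flag} $b$ if $|\hat z_b|\geq10\sqrt{u/N_b}$. Compute
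\[
\hat Q=\sum_{b\text{ flagged}}\max\{\kappa,\,nr_b\hat z_b^2\}.
\]
If $\hat Q\geq L/2000$, end the stage and start a new one with budget $2L$.
\end{enumerate}

\paragraph{The cascade}
For $\ell\geq0$, let $\eps_\ell=2^{-\ell}$ and
\[
\Mcal_\ell=\{m\in[M]:u^4d_mh_m\leq\eps_\ell^2T\}.
\]
There is one level for each $\ell$ such that $\Mcal_\ell$ is nonempty. It runs a sampler with accuracy $\eps_\ell$ and subspace $E_{m_\ell}$, where $m_\ell=\max\Mcal_\ell$. Its candidates form the disjoint union of the $\Ncal_m$, $m\in\Mcal_\ell$, with prior weight $e^{-h_m}$ on each point of $\Ncal_m$.

At round $t$, level $0$ is shown $\Scal_t^0=\Acal_t$. If level $\ell$ plays, the round is over and the next levels are not consulted. If it passes, with forecast $\hat f_t^\ell$, the next level is shown
\[
\Scal_t^{\ell+1}=\Big\{a\in\Scal_t^\ell:\hat f_t^\ell(a)\geq\max_{a'\in\Scal_t^\ell}\hat f_t^\ell(a')-4\eps_\ell\Big\}.
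\]
If no level plays, the learner takes the first action of the last set formed.

\subsection{Regret bound, action sets fixed in advance}

\begin{theorem}\label{thm:upper}
Suppose that Assumptions~\ref{hyp:noise} and~\ref{hyp:oblivious} hold and that $\theta^\star\in\Theta_m$. With probability at least $1-\delta$, the procedure of Section~\ref{sec:procedure} satisfies
\[
R_T\leq Cu^3\,h_m\sqrt T\,\max_{m'\geq m}\sqrt{d_{m'}/h_{m'}}.
\]
In particular, if the ratio $d_m/h_m$ is non-increasing in $m$, then
\[
R_T\leq Cu^3\sqrt{d_mh_mT}.
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

The procedure does not use $m$, so it attains the benchmark of every model at once. The monotonicity condition holds in all the applications of Section~\ref{sec:appli}. Since the regret is at most $2T$, the choice $\delta=1/T$ gives the same bound in expectation.

The result is statistical. The procedure enumerates the sets $\Ncal_m$, so its running time is in general exponential. We have not optimized the constants or the power of $u$.

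\subsection{Lower bound, reactive action sets}

The next theorem shows that Assumption~\ref{hyp:oblivious} is needed. Here the rewards take the values $\pm1$, with mean $\ip\theta{a_t}$ given the past and $a_t$, and $\Ebb_\theta$ is the corresponding expectation. Let $\Sigma_s$ be the set of vectors of the unit ball of $\Rbb^p$ with at most $s+1$ nonzero coordinates.

\begin{theorem}\label{thm:lower}
Let $s\geq1$ and $k\geq8$ be integers, and let $p=sk+1$.
\begin{enumerate}
\item[(i)] Let $R>0$. There are a vector $\theta^0$ of the unit ball, supported on the first coordinate, and a rule computing $\Acal_t$ from the past actions and rewards, such that every learner with $\Ebb_{\theta^0}R_T\leq R$ satisfies
\[
\sup_{\theta\in\Sigma_s}\Ebb_\theta R_T\geq T\min\Big\{\frac1{16},\frac{s(p-1)}{16000\,R}\Big\}.
\]
\item[(ii)] There is a fixed action set on which every learner satisfies
\[
\sup_{\theta\in\Sigma_s}\Ebb_\theta R_T\geq\frac1{10}\min\big\{T,\sqrt{s(p-1)T}\big\}.
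\]
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

Part (ii) is the classical minimax bound \cite[Chapter 24]{ls}. We include it for bounded rewards because it follows from the same lemma as part (i).

\subsection{Why is the complexity not squared?}

This subsection is informal, and we ignore logarithmic factors.

\paragraph{Confidence regions}
Suppose that the learner has a simple forecast and wants to check that it is accurate to within $\eps$, against alternatives of dimension $D$ and complexity $h$. A confidence region that is valid for all the alternatives takes $Dh/\eps^2$ plays. This price is paid even when the simple forecast is right. Rationing these plays protects the small model, but delays the detection of the large one. The square comes from this compromise.

\paragraph{Repeating a random action}
With a fixed action set, the check can be much cheaper. Under an optimal design, an error of size $\eps$ on one action produces a mean squared error of at least $\eps^2/D$. This error may be spread over all the design points or concentrated on a few. In both cases it is found by testing a few random points with many plays and many random points with few plays, at a total cost of $D/\eps^2$. Each test concerns a single mean, so $h$ does not appear. Such an allocation is known in property testing as Levin's work investment strategy \cite{goldreich}. Our intensities $w_b$ and our estimator $\hat Q$ implement it in the form of priority sampling \cite{dlt}.

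\paragraph{Changing action sets}
When the sets change, an action cannot be repeated. A block replaces it: the signed average of its $n$ actions is a single vector, whose mean reward can be estimated by subsampling the block. For i.i.d.\ contexts, averaging actions along a policy was used in \cite{hanna}. Without stationarity, the useful blocks have to be found online. We double the weight of a candidate whenever it completes a block, as in online set cover \cite{alon}. The true parameter can then complete only about $h$ blocks, while the log-determinant potential of \cite{aps11} bounds the total weight in terms of the budget $L$.

\paragraph{Our method and earlier ones}
The true parameter can die only if a block-averaged form of the stochastic loss reaches the order of $L$. The statistic $\hat Q$ detects this, and the budget doubles. The stochastic loss is at most of order $h$, so the budget stops growing at that order.

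Moving to a larger model when a test rejects goes back to \cite{fkl19}, and online regression was used to guide exploration in \cite{aps12}. The cascade of independent levels is that of \cite{auer}. The new element is the online construction of blocks on which the loss can be estimated. It requires the blocks to be independent of the test outcomes, and a reactive environment can destroy this independence.

\section{Applications}\label{sec:appli}

Throughout this section, Assumptions~\ref{hyp:noise} and~\ref{hyp:oblivious} are in force. We use the fact that the ball of radius $B$ of $\Rbb^d$ has a $1/T$-dense subset with at most $(3BT)^d$ points.

\subsection{Unknown dimension}

Here $\|\theta^\star\|\leq B$, and only the first $d$ coordinates of $\theta^\star$ may be nonzero, for an unknown $d\geq1$.

\paragraph{Validation of the assumptions}
For $m\in[p]$, let $E_m$ be the span of the first $m$ basis vectors and let $\Theta_m$ be its ball of radius $B$. With $h_m=m\log(6BT)$, the sum in \eqref{eq:kraft} is at most $\sum_m2^{-m}\leq1$. The ratio $d_m/h_m$ is constant.

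\paragraph{Result}

\begin{corollary}\label{cor:dim}
With probability at least $1-\delta$, $R_T\leq Cu^{7/2}\,d\sqrt T$.
\end{corollary}

The bound does not involve $p$. It improves by a factor $d$ on \cite{pacchiano-a,pacchiano-b,cutkosky}. Unlike the bound of \cite{ghosh}, it has no term depending on the smallest coefficient. Unlike that of \cite{zn}, it does not depend on the number of actions. By Theorem~\ref{thm:lower}(ii) with $k=8$, it is optimal up to logarithmic factors, even among learners that know $d$.

For reactive action sets, take $k=8$ in Theorem~\ref{thm:lower}(i). A learner whose regret is $\sqrt T$ in dimension one, up to logarithmic factors, must have regret $\min\{T,d^2\sqrt T\}$ in dimension $d$, up to such factors. The quadratic bound, which holds against adaptive adversaries \cite[Theorem 2]{mz}, is therefore sharp in that setting.

\subsection{Unknown sparsity}

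Here $\|\theta^\star\|\leq B$, and $\theta^\star$ has at most $s$ nonzero coordinates, for an unknown $s\geq1$.

\paragraph{Validation of the assumptions}
For $m\in[p]$, let $E_m=\Rbb^p$ and let $\Theta_m$ be the set of vectors of norm at most $B$ with at most $m$ nonzero coordinates. We can take $|\Ncal_m|\leq(3pBT)^m$, so \eqref{eq:kraft} holds with $h_m=m\log(6pBT)$. The ratio $d_m/h_m$ is decreasing.

\paragraph{Result}

\begin{corollary}\label{cor:sparse}
With probability at least $1-\delta$, $R_T\leq Cu^3\sqrt{spT\log(6pBT)}$.
\end{corollary}

This is the rate that \cite{aps12} obtain when $s$ is given. It improves by a factor $\sqrt s$ on the bound of \cite{jin} for unknown $s$, and it is optimal up to logarithmic factors by Theorem~\ref{thm:lower}(ii). It is consistent with the trade-offs of \cite{lattimore} and \cite[Section 24.4]{ls}, since the product of any two of the rates $\sqrt{spT}$ is at least $pT$.

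The result of \cite{jin} allows reactive action sets. Theorem~\ref{thm:lower}(i), with $R$ of order $\sqrt{pT}$ up to logarithmic factors, shows that their rate $s\sqrt{pT}$ cannot be improved in that generality. Knowing the sparsity is thus essential against a reactive environment, and unnecessary against an oblivious one.

\subsection{Nested finite classes}

Let $\Theta_1\subseteq\dots\subseteq\Theta_M$ be arbitrary nonempty finite subsets of the ball of radius $B$ of $\Rbb^p$.

\paragraph{Validation of the assumptions}
Take $E_m=\Rbb^p$, $\Ncal_m=\Theta_m$ and $h_m=\log|\Theta_m|+2\log(m+1)$. Then \eqref{eq:kraft} holds and $d_m/h_m$ is decreasing.

\paragraph{Result}

\begin{corollary}
If $\theta^\star\in\Theta_m$, then with probability at least $1-\delta$,
\[
R_T\leq Cu^3\sqrt{pT\big(\log|\Theta_m|+\log(m+1)\big)}.
\]
\end{corollary}

Foster, Krishnamurthy and Luo \cite{fkl20} asked for a guarantee of this form with the number of actions in place of $p$, and Marinov and Zimmert \cite{mz} showed that it does not exist. The corollary shows that, for well-specified classes, it does exist once exploration is measured by the linear dimension.

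\appendix

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

The theorem follows from a guarantee for a single sampler.

\begin{proposition}\label{prop:sampler}
Suppose that Assumption~\ref{hyp:noise} holds, and that a sampler is shown deterministic nonempty sets $\Scal_t\subseteq\Acal_t$ on a deterministic set of rounds. Suppose that some $\xi^\star\in\Xi$ satisfies $\|\xi^\star-\theta^\star\|\leq1/T$ and $\pi(\xi^\star)=e^{-h}$, with $h\geq1$. Then, with probability at least $1-7T^2e^{-u}$, the sampler plays or errs in at most $CDhu^4/\eps^2$ rounds.
\end{proposition}

\subsection{From the samplers to the regret}

If $m\notin\Mcal_0$, then $T<u^4d_mh_m$ and $R_T\leq2T\leq2u^2\sqrt{d_mh_mT}$, which is enough. Otherwise, let $\ell^\star$ be the largest $\ell$ such that $m\in\Mcal_\ell$. Every level has $\eps_\ell\geq T^{-1/2}$, so there are at most $\min\{u,T\}$ levels.

At most one level plays in each round. We may therefore give each level its own independent copy of the rewards, without changing the law of the interaction. The input of level $\ell$ is then a function of the randomization and the rewards of the levels before it. Conditionally on these, Proposition~\ref{prop:sampler} applies to every level $\ell\leq\ell^\star$, with $h=h_m$ and $D=d_{m_\ell}$. Let $Z_\ell$ be the number of rounds in which level $\ell$ plays or errs. With probability at least $1-7T^3e^{-u}\geq1-\delta$,
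\begin{equation}\label{eq:Z}
Z_\ell\leq Cd_{m_\ell}h_mu^4/\eps_\ell^2\qquad\text{for all }\ell\leq\ell^\star.
\end{equation}

Fix a round $t$, and let $a^\star$ maximize $f$ on $\Acal_t$. Suppose that $a^\star\in\Scal_t^\ell$ and that level $\ell$ passes without erring. For every $a\in\Scal_t^\ell$,
\[
\hat f_t^\ell(a^\star)\geq f(a^\star)-2\eps_\ell\geq f(a)-2\eps_\ell\geq\hat f_t^\ell(a)-4\eps_\ell,
\]
so $a^\star\in\Scal_t^{\ell+1}$. Moreover, every $a\in\Scal_t^{\ell+1}$ satisfies
\[
f(a)\geq\hat f_t^\ell(a)-2\eps_\ell\geq\hat f_t^\ell(a^\star)-6\eps_\ell\geq f(a^\star)-16\eps_{\ell+1}.
\]
Let $\ell$ be the first level that plays or errs at round $t$, with $\ell=\ell^\star+1$ if none of the levels $0,\dots,\ell^\star$ does. Then $a_t\in\Scal_t^\ell$. By induction, the regret of the round is at most $16\eps_\ell$; this is trivial when $\ell=0$. Hence
\[
R_T\leq16\sum_{\ell\leq\ell^\star}\eps_\ell Z_\ell+16\eps_{\ell^\star+1}T.
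\]
Since $m\notin\Mcal_{\ell^\star+1}$, we have $\eps_{\ell^\star+1}T\leq u^2\sqrt{d_mh_mT}$. For $\ell\leq\ell^\star$, we have $m_\ell\geq m$ and $\eps_\ell\geq u^2\sqrt{d_{m_\ell}h_{m_\ell}/T}$, so \eqref{eq:Z} gives
\[
\eps_\ell Z_\ell\leq Cu^2h_m\sqrt T\sqrt{d_{m_\ell}/h_{m_\ell}}.
\]
Summing over at most $u$ levels proves the theorem.

\subsection{Proof of Proposition~\ref{prop:sampler}}

If $n>T$, the claimed bound exceeds $T$ for a suitable $C$. We therefore assume that $n\leq T$, so that $1+\log n\leq u$. Sums over $t$ run over the rounds in which the sampler is consulted.

Let $\Ecal$ be the stochastic loss \eqref{eq:loss}, where the blocks listed at round $t$ are the served ones. For a closed block $b$, put
\[
z_b=\frac1n\sum_{t\in b}\sigma_t^b\big(f(a_t^b)-\hat f_t(a_t^b)\big)\in[-2,2].
\]
At any time in a stage, let
\[
W=\sum_{b\text{ closed}}r_b,\qquad Q=n\sum_{b\text{ closed}}r_bz_b^2,
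\]
where the sums run over the blocks closed so far in that stage. Each closed block has $n$ rounds and $\rho_t\leq2$. Together with the Cauchy--Schwarz inequality in each block, this gives
\begin{equation}\label{eq:basic}
nW\leq2T\qquad\text{and}\qquad Q\leq\Ecal\leq8T.
\end{equation}
We need four lemmas, which are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:mart}
Let $(X_i)$ be a finite adapted sequence with values in $[0,c]$, and let $\mu_i$ be the conditional expectation of $X_i$ given the past. Each of the inequalities
\[
\sum_iX_i\leq2\sum_i\mu_i+cu,\qquad\sum_i\mu_i\leq2\sum_iX_i+2cu
\]
holds with probability at least $1-e^{-u}$.
\end{lemma}

\begin{lemma}\label{lem:loss}
With probability at least $1-2e^{-u}$, $\Ecal\leq128h+168u$.
\end{lemma}

\begin{lemma}\label{lem:blocks}
In a stage with budget $L$, whenever it is ended, the following statements hold surely.
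\begin{enumerate}
\item[(i)] $W\leq6LDu/(n\eps^2)$.
\item[(ii)] The total weight of the opened blocks is at most $1+2W$. The sum of $\rho_t$ over the testing rounds is at most $n(1+2W)$.
\item[(iii)] The blocks of $\xi^\star$ are served in at most $n(2h+2)+L/\eps^2$ testing rounds.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:test}
Fix $i\geq1$. With probability at least $1-6Te^{-u}$, if the $i$-th stage takes place and has budget $L$, then at step 5 of each of its rounds
\begin{equation}\label{eq:test}
\frac{Q-L/10}{450}-\kappa u\leq\hat Q\leq5Q+\kappa u,
\end{equation}
and the stage contains at most $3n+18LDu/\eps^2$ testing plays.
\end{lemma}

We work on the event where Lemma~\ref{lem:loss} holds and Lemma~\ref{lem:test} holds for all $i\leq T$. Note that $\kappa u=5u^3\leq L/20000$ in every stage.

\paragraph{The budget stays small}
When a stage ends, \eqref{eq:test} gives $L/2000\leq5Q+L/20000$, so $L\leq12000\,\Ecal$. The largest budget therefore satisfies
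\[
L_{\max}\leq\max\{L_0,24000\,\Ecal\}\leq C(u^3+h).
\]
By \eqref{eq:basic}, we also have $L_{\max}\leq TL_0$. There are thus at most $1+\log_2T\leq u$ stages, and their budgets sum to at most $2L_{\max}$.

\paragraph{The candidate $\xi^\star$ is alive at the start of every round}
Suppose that $\xi^\star$ dies at step 4 of some round. Since $|z_b(\xi^\star)-z_b|\leq1/T$, \eqref{eq:basic} shows that
\[
L<n\sum_{b\text{ closed}}r_bz_b(\xi^\star)^2\leq2Q+\frac{2nW}{T^2}\leq2Q+2.
\]
By \eqref{eq:test} and $L\geq10^5$,
\[
\hat Q\geq\frac{0.4L-1}{450}-\frac L{20000}\geq\frac L{2000}.
\]
The stage therefore ends in the same round, and $\xi^\star$ is revived. Since $2\eps-1/T\geq\eps$, it follows that $\xi^\star$ is active in every round in which the sampler errs.

\paragraph{Counting}
Let $G_t=\rho_t+\one_{\{\xi^\star\text{ active at }t\}}\in[0,3]$. If $\xi^\star$ is active and its block is not served, then $\rho_t\geq1$. By Lemma~\ref{lem:blocks}, the sum of $G_t$ over the testing rounds of one stage is at most
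\[
2n(1+2W)+n(2h+2)+L/\eps^2\leq6nh+25LDu/\eps^2.
\]
Add the bound of Lemma~\ref{lem:test} on the testing plays and sum over the stages:
\begin{equation}\label{eq:count}
\sum_{t\text{ testing}}G_t+\#\{\text{testing plays}\}\leq C\big(nhu+L_{\max}Du/\eps^2\big)\leq CDhu^4/\eps^2.
\end{equation}

The variable $G_t$ is determined before the coin of round $t$ is tossed. At that point, the conditional probability of a learning play is $\rho_t/4$. Two applications of Lemma~\ref{lem:mart} show that, outside an event of probability $2e^{-u}$,
\[
\sum_tG_t\leq4\sum_{t\text{ testing}}G_t+12u,\qquad\#\{\text{learning plays}\}\leq\frac12\sum_tG_t+u.
\]
The number of rounds in which the sampler errs is at most $\sum_tG_t$, so \eqref{eq:count} gives the claimed bound. The total probability of failure is at most $(6T^2+4)e^{-u}\leq7T^2e^{-u}$.

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

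Split the last $sk$ coordinates into $s$ groups of size $k$. For $x\in\Rbb^{sk}$, write $x^j\in\Rbb^k$ for its $j$-th group. The set
\[
\Kcal=\big\{x\in\Rbb^{sk}:\|x^j\|_1\leq s^{-1/2}\text{ for all }j\in[s]\big\}
\]
is convex, symmetric and contained in the unit ball.

Let $\Delta\in(0,1/2]$. Draw $\omega\in\Rbb^{sk}$ with independent groups, each uniform on the $2k$ signed basis vectors of $\Rbb^k$ multiplied by $\Delta/\sqrt s$. Let
\[
\theta^\omega=(\Delta/8,\omega)\in\Sigma_s,\qquad\theta^0=(\Delta/8,0),\qquad e_1=(1,0).
\]
We have $|\ip\omega x|\leq\Delta$ on $\Kcal$, with $\ip\omega x=\Delta$ at $x=\omega/\Delta\in\Kcal$. Write $\Pbb$ and $\Ebb$ for the joint law of $\omega$ and of the interaction under $\theta^\omega$. Let $J_t$ be the number of rounds before $t$ in which the learner plays an action other than $e_1$.

\begin{lemma}\label{lem:info}
Suppose that each $\Acal_t$ is a function of the past with values in the finite subsets of $\{e_1\}\cup(\{0\}\times\Kcal)$. Let $y_t\in\Kcal$ be a function of the past and of $a_t$. If $J\geq0$ and $J\Delta^2\leq3s^2k/128$, then
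\[
\Ebb\big[|\ip\omega{y_t}|\,\one_{\{J_t\leq J\}}\big]\leq\Delta/4.
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:info}.
\end{proof}

\paragraph{Proof of (ii)}
Use the fixed action set $\{(0,\omega'/\Delta)\}$, where $\omega'$ ranges over the support of $\omega$. Take $\Delta=\min\{1/2,\,s\sqrt k/(7\sqrt T)\}$ and $J=T$. The best action has mean reward $\Delta$. By Lemma~\ref{lem:info}, the learner earns at most $\Delta/4$ per round in expectation. Hence $\Ebb R_T\geq3\Delta T/4$, which implies (ii) because $s^2k=s(p-1)$.

\paragraph{Proof of (i)}
Take $\Delta=\min\{1/2,\,s^2k/(3000R)\}$. Let $\bar\omega_t$ be the mean of $\omega$ under its prior reweighted by
\[
\prod_{t'<t}\big(1+Y_{t'}(a_{t'})\ip{\theta^\omega}{a_{t'}}\big).
\]
This is a function of the past that does not depend on the learner. Under $\Pbb$, it is the conditional mean of $\omega$ given the past and $a_t$.

Let $y_t$ maximize $\ip{\bar\omega_t}\cdot$ on $\Kcal$. For $\omega'$ in the support of $\omega$, put
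\[
\alpha_t(\omega')=\frac{\ip{\bar\omega_t}{\omega'/\Delta}}{\ip{\bar\omega_t}{y_t}}\in[-1,1],\qquad x_t(\omega')=\frac12\Big(\frac{\omega'}\Delta-\alpha_t(\omega')\,y_t\Big),
\]
with $\alpha_t(\omega')=0$ if $\bar\omega_t=0$. Then $x_t(\omega')$ belongs to $\Kcal$ and is orthogonal to $\bar\omega_t$. The action set $\Acal_t$ consists of $e_1$ and all the vectors $(0,x_t(\omega'))$.

Under $\Pbb$, given the past and $a_t$, the reward has mean $\Delta/8$ if $a_t=e_1$ and mean $0$ otherwise. The same is true under $\theta^0$. The rewards take only two values, so the observations have the same law under $\Pbb$ as under $\theta^0$.

Under $\theta^0$, every action other than $e_1$ costs $\Delta/8$. Hence $\Ebb J_t\leq8R/\Delta$. With $J=64R/\Delta$, Markov's inequality gives $\Pbb(J_t>J)\leq1/8$. Also $J\Delta^2=64R\Delta\leq3s^2k/128$, so Lemma~\ref{lem:info} yields $\Ebb|\ip\omega{y_t}|\leq3\Delta/8$. Consequently
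\[
\Ebb\max_{a\in\Acal_t}\ip{\theta^\omega}a\geq\Ebb\ip\omega{x_t(\omega)}\geq\frac12\big(\Delta-\Ebb|\ip\omega{y_t}|\big)\geq\frac{5\Delta}{16}.
\]
The learner earns at most $\Delta/8$ per round in expectation. Thus $\Ebb R_T\geq3\Delta T/16$, which implies (i).

\section{Proofs of the lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:mart}}

For $x\in[0,1]$, convexity gives $e^x\leq1+2x$ and $e^{-x}\leq1-x/2$. The exponentials of the partial sums of $(X_i-2\mu_i)/c$ and of $(\mu_i/2-X_i)/c$ are therefore supermartingales starting from $1$. Apply Markov's inequality to each.

\subsection{Proof of Lemma~\ref{lem:loss}}

In this proof, sums run over the learning plays and all functions are evaluated at the action played. Let $g=\clip(\ip{\xi^\star}\cdot)$. Since $f$ takes values in $[-1,1]$ on the action sets, $|g-f|\leq1/T$ there.

We start with the usual bound for exponential weights \cite[Chapter 3]{cbl}. For $y\in[-1,1]$, the map $x\mapsto\exp(-(y-x)^2/8)$ is concave on $[-1,1]$. Each learning play thus multiplies the total weight of the candidates by at most $\exp(-(Y_t-\hat f_t)^2/8)$. The total weight starts at most at $1$ and always exceeds the weight of $\xi^\star$. Hence
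\[
\sum(Y_t-\hat f_t)^2\leq\sum(Y_t-g)^2+8h.
\]
With $\eta_t=Y_t-f$, this reads
\[
\sum(f-\hat f_t)^2\leq8h+\sum(f-g)^2+2\sum\eta_t(\hat f_t-g).
\]
Given the past and the action, $\eta_t$ is centered and lies in an interval of length $2$. By Hoeffding's lemma, the exponential of the partial sums of $v_t\eta_t-v_t^2/2$, with $v_t=(\hat f_t-g)/4$, is a supermartingale. With probability at least $1-e^{-u}$,
\[
2\sum\eta_t(\hat f_t-g)\leq\frac14\sum(\hat f_t-g)^2+8u\leq\frac12\sum(f-\hat f_t)^2+\frac12\sum(f-g)^2+8u.
\]
Since $\sum(f-g)^2\leq1/T$, we obtain $\sum(f-\hat f_t)^2\leq16h+17u$.

A served block $b$ gives rise to a learning play with conditional probability $r_b/4$. The compensator of the last sum is therefore $\Ecal/4$, and its terms lie in $[0,4]$. By Lemma~\ref{lem:mart}, $\Ecal/4\leq2(16h+17u)+8u$ outside another event of probability $e^{-u}$.

\subsection{Proof of Lemma~\ref{lem:blocks}}

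(i) Let $P$ be the orthogonal projection on $E$, and put $\tau=L/n$ and $\lambda=\tau/(2B^2)$. In the space $E\times\Rbb$, of dimension $D+1$, define
\[
v_b=\frac1n\sum_{t\in b}\sigma_t^b\big(Pa_t^b,-\hat f_t(a_t^b)\big),\qquad\tilde\xi=(\xi,1),\qquad V=\lambda I+\sum_{b\text{ closed}}r_bv_bv_b^\top.
\]
Then $\|v_b\|^2\leq2$, $\|\tilde\xi\|^2\leq2B^2$ and $z_b(\xi)=\ip{\tilde\xi}{v_b}$.

Consider the moment just before a block $b$ with owner $\xi$ is closed. The owner is alive, so $\tilde\xi^\top V\tilde\xi\leq2\tau$. It was active in every round of $b$, so $\ip{\tilde\xi}{v_b}>\eps$. By the Cauchy--Schwarz inequality, $v_b^\top V^{-1}v_b\geq\eps^2/(2\tau)$. Closing $b$ multiplies $\det V$ by $1+r_bv_b^\top V^{-1}v_b$. It therefore increases $\log\det V$ by at least
\[
\log\Big(1+\frac{r_b\eps^2}{2\tau}\Big)\geq\frac{r_b\eps^2}{3\tau},
\]
where we used $r_b\leq r_{\max}\leq\tau/\eps^2$. The eigenvalues of $V$ are at most $\lambda+2W$, and $nW\leq2T$. Summing over the closed blocks gives
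\[
\frac{W\eps^2}{3\tau}\leq(D+1)\log\Big(1+\frac{2W}\lambda\Big)\leq2D\log\Big(1+\frac{8B^2T}L\Big)\leq2Du.
\]

(ii) The blocks opened at the start of the stage have total weight at most $1$. Every other block is opened when some block $b$ is closed, and has weight at most $2r_b$. This gives the first claim. The second follows because a block is served in at most $n$ testing rounds.

(iii) A block of $\xi^\star$ of weight smaller than $r_{\max}$ has weight $e^{-h}2^j<1$ for some $j\geq0$, and each $j$ occurs at most once. There are at most $2h+1$ such blocks. Each closed block of $\xi^\star$ of weight $r_{\max}$ adds more than $nr_{\max}\eps^2$ to the sum that decides the death of $\xi^\star$. While $\xi^\star$ is alive, the number of these closed blocks is thus smaller than
\[
\frac L{nr_{\max}\eps^2}=\max\Big\{1,\frac L{n\eps^2}\Big\}.
\]
Hence at most $1+L/(n\eps^2)$ blocks of $\xi^\star$ of weight $r_{\max}$ are ever served. Multiplying the total number of blocks by $n$ gives the claim.

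\subsection{Proof of Lemma~\ref{lem:test}}

\paragraph{Conditioning}
Realize the choice of a block at each round by an independent uniform variable. Draw the variables $U_b$ in advance, indexing them by the stage, the owner and the rank of the block.

Condition on the past at the start of the $i$-th stage, and consider the process in which this stage is never ended. It coincides with the true process until the stage ends, so it suffices to prove the claims for it. Let $\Gcal$ be generated by the past, by all the later coins, and by the choice variables and rewards of the later learning rounds.

In the continued process, the outcomes of the testing rounds and the intensities affect nothing except the testing plays and $\hat Q$. The sets $\Scal_t$ are deterministic. The forecasts, the blocks, their weights, their actions, their closing times and the numbers $z_b$ are therefore $\Gcal$-measurable. Given $\Gcal$, the variables $U_b$ of the stage, and the choice variables and reward families of its testing rounds, are independent and have their original laws. All the probabilities below are conditional on $\Gcal$.

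\paragraph{The intensities}
For $1/n\leq y\leq1$, we have $\Pbb(w_b\geq y)\leq r_b/y$, and $w_b$ takes no value in $(0,1/n)$. Hence
\[
\Ebb w_b\leq r_b(1+\log n)\leq r_bu.
\]
For a closed block, put $x_b=nr_bz_b^2$, so that $Q=\sum_bx_b$. Call $b$ \emph{visible} if $nz_b^2\geq225\kappa$. Call a visible block \emph{large} if $x_b\geq225\kappa$, and \emph{medium} otherwise. Let $\bar W=6LDu/(n\eps^2)$.

By Lemmas~\ref{lem:mart} and~\ref{lem:blocks}, the following statements hold together with probability at least $1-(3T+1)e^{-u}$. In (b) and (c), only the blocks closed by the end of the given round are counted.
\begin{enumerate}
\item[(a)] In every testing round, the served intensities sum to at most $2\rho_tu+u\leq H$.
\item[(b)] In every round, $\#\{b:U_b\leq x_b/(25\kappa)\}\leq2Q/(25\kappa)+u$.
\item[(c)] In every round, $\#\{b\text{ medium}:U_b\leq x_b/(225\kappa)\}\geq\sum_{b\text{ medium}}x_b/(450\kappa)-u$.
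\item[(d)] The intensities of all the opened blocks sum to at most $2u(1+2\bar W)+u$.
\end{enumerate}

\paragraph{The testing plays}
Condition further on the variables $U_b$, and suppose that (a)--(d) hold. By (a), in each testing round, each served block $b$ is chosen with probability $w_b/H$. The expected number of testing plays is at most $(n/H)\sum_bw_b$, the sum running over the opened blocks. By Lemma~\ref{lem:mart} and (d), with probability at least $1-e^{-u}$, their number is at most
\[
\frac{2n}5(3+4\bar W)+u\leq3n(1+\bar W)=3n+18LDu/\eps^2.
\]

We use Bernstein's inequality in the following form. If independent centered variables are bounded in absolute value by $c$ and have total variance at most $v$, then their sum is at most $\sqrt{2vu}+cu/3$ in absolute value, with probability at least $1-2e^{-u}$.

For a closed block with $N_b\geq u$, the variable $N_b\hat z_b$ is a sum of $n$ independent terms in $[-2,2]$. It has mean $N_bz_b$ and variance at most $4N_b$. With probability at least $1-2e^{-u}$,
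\begin{equation}\label{eq:bern}
|\hat z_b-z_b|\leq\frac{\sqrt{8N_bu}+4u/3}{N_b}\leq5\sqrt{u/N_b}.
\end{equation}
By (a), $\sum_{b\text{ closed}}N_b\leq T$, so there are at most $T$ such blocks. From now on we assume that \eqref{eq:bern} holds for all of them. The total probability of failure is at most $(5T+2)e^{-u}\leq6Te^{-u}$.

\paragraph{Upper bound on $\hat Q$}
If $b$ is flagged, \eqref{eq:bern} gives $|z_b|\geq|\hat z_b|/2$. Thus $N_bz_b^2\geq25u$, that is, $nw_bz_b^2\geq25\kappa$. Since $w_b\leq r_b/U_b$, this implies $U_b\leq x_b/(25\kappa)$. By (b),
\[
\hat Q\leq\kappa\,\#\{b\text{ flagged}\}+4Q\leq5Q+\kappa u.
\]

\paragraph{Lower bound on $\hat Q$}
Let $b$ be visible, and suppose that $U_b\leq x_b/(225\kappa)$. This condition always holds if $b$ is large. The number $y=225\kappa/(nz_b^2)$ lies in $[1/n,1]$ and satisfies $r_b/U_b\geq y$. Hence $w_b\geq y$, that is, $N_bz_b^2\geq225u$. Since $|z_b|\leq2$, this forces $N_b\geq u$. By \eqref{eq:bern},
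\[
|\hat z_b|\geq\frac23|z_b|\geq10\sqrt{u/N_b},
\]
so $b$ is flagged.

Every large block therefore contributes at least $4x_b/9$ to $\hat Q$, and every medium block counted in (c) contributes at least $\kappa$. It follows that
\[
\hat Q\geq\frac1{450}\sum_{b\text{ visible}}x_b-\kappa u.
\]
By the choice of $n$, the blocks that are not visible contribute to $Q$ at most
\[
225\kappa\bar W=\frac{6750\,LDu^3}{n\eps^2}\leq\frac L{10}.
\]
This proves \eqref{eq:test}.

\subsection{Proof of Lemma~\ref{lem:info}}\label{app:info}

Stop the interaction when the learner has chosen an action other than $e_1$ for the $(\lfloor J\rfloor+1)$-th time, before the reward of that action is revealed. For $j\in[s]$, the variable
\[
g_j=\frac s\Delta\,|\ip{\omega^j}{y_t^j}|\,\one_{\{J_t\leq J\}}\in[0,1]
\]
is a function of $\omega$ and of the stopped interaction.

Let $\Qbb_j$ be the law obtained with the same prior on $\omega$, the same learner and the same rule for the action sets, when the rewards are generated with $\omega^j$ replaced by $0$. Under $\Qbb_j$, the group $\omega^j$ is independent of the interaction. For every $x\in\Kcal$, averaging over $\omega^j$ gives
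\[
\Ebb|\ip{\omega^j}{x^j}|\leq\frac\Delta{sk},\qquad\Ebb\ip{\omega^j}{x^j}^2\leq\frac{\Delta^2}{s^2k}.
\]
In particular, $\Ebb_{\Qbb_j}g_j\leq1/k\leq1/8$.

The Kullback--Leibler divergence between two laws on $\{-1,1\}$ with means $\mu,\mu'\in[-1/2,1/2]$ is at most $\frac43(\mu-\mu')^2$. The action $e_1$ gives the same reward law under $\Qbb_j$ and $\Pbb$, and at most $J$ rewards of other actions are revealed before stopping. By the chain rule, for the laws of $\omega$ and the stopped interaction,
\[
\mathrm{KL}(\Qbb_j\,\|\,\Pbb)\leq\frac43\,\frac{J\Delta^2}{s^2k}\leq\frac1{32}.
\]
By Pinsker's inequality, these laws are within $1/8$ in total variation, so $\Ebb g_j\leq1/4$. The lemma follows from
\[
|\ip\omega{y_t}|\,\one_{\{J_t\leq J\}}\leq\frac\Delta s\sum_{j=1}^sg_j.
\]

\end{document}
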